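\documentclass{amsart}
\usepackage{amsmath,amssymb,geometry}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\frC}{\mathfrak{C}}
\newcommand{\frS}{\mathfrak{S}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}

\title{The Lavrentiev phenomenon for admissible weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lavrentiev phenomenon; weighted Sobolev spaces; doubling measures; Poincar\'e inequality; degenerate elliptic equations}
\subjclass[2020]{46E35, 35J70, 49J45, 30C62}

\begin{document}

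\begin{abstract}
We study the density of smooth functions in weighted Sobolev spaces whose weight is doubling and supports a Poincar\'e inequality. We show that these two conditions do not imply $H=W$, for any $1<p<\infty$ and in any dimension $N\ge2$, even when both spaces consist of weakly differentiable functions. We find the exact integrability of the weight and of its reciprocal under which density does follow. The counterexamples come from separating pairs on a fractal barrier. They include Muckenhoupt weights of any class $\mathcal A_q$ with $q>p$ and weights generated by planar quasiconformal maps, and they give discontinuous finite energy solutions of the weighted $p$-Laplace equation.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the weighted energy
\begin{equation}\label{energy}
\mathcal F_f(v):=\frac1p\int_\Omega|\nabla v|^p\,w\,dx-\int_\Omega fv\,dx
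\end{equation}
and the Sobolev spaces attached to it. Here $\Omega$ is a bounded domain in $\R^N$, $N\ge2$, $1<p<\infty$, $f\in C_0^\infty(\Omega)$, and the weight $w$ satisfies
\begin{equation}\label{standing}
w,\ w^{-1/(p-1)}\in L^1_\loc(\R^N).
\end{equation}
Under \eqref{standing} the space $W=W^{1,p}(\Omega,w)$, defined by weak derivatives, is complete. It contains the closure $H=H^{1,p}(\Omega,w)$ of its smooth elements.

The regularity theory for the equation
\begin{equation}\label{eq}
\dv\big(w|\nabla v|^{p-2}\nabla v\big)=0
\end{equation}
was developed by Fabes, Kenig and Serapioni \cite{FKS} for $p=2$, and for all $p$ in the book of Heinonen, Kilpel\"ainen and Martio \cite{HKM}. It applies to \emph{$p$-admissible} weights, that is, doubling weights which support a $p$-Poincar\'e inequality for smooth functions. The two classical families are the Muckenhoupt weights $\mathcal A_p$ and the powers $J_g^{1-p/N}$, $p<N$, of Jacobians of quasiconformal maps $g$. For admissible weights, solutions in $H$ are H\"older continuous and obey the maximum principle and the Harnack inequality. Whether this theory covers all solutions of finite energy depends on the following question.
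\begin{quote}
\emph{Does $H=W$ hold for every $p$-admissible weight satisfying \eqref{standing}?}
\end{quote}

For $w\equiv1$ the equality is the theorem of Meyers and Serrin \cite{MS}. It holds for $w\in\mathcal A_p$, see \cite{Kil94,CPSC}. On the real line it therefore holds for all admissible weights, since these are $\mathcal A_p$ weights by Bj\"orn, Buckley and Keith \cite{BBK}. Zhikov \cite{Zhi13} proved density under exponential integrability of $w$ and $w^{-1}$, and Ambrosio, Pinamonti and Speight \cite{APS} carried both criteria to metric spaces. T\"olle \cite{Tol} treated weakly differentiable weights. For admissible weights, the work of Kilpel\"ainen \cite{Kil97} and of Franchi, Haj\l asz and Koskela \cite{FHK} reduces the question to whether the Poincar\'e inequality extends from smooth functions to all of $W$. To our knowledge this has remained undecided.

Weights with $H\ne W$ were constructed by Chiad\`o Piat and Serra Cassano \cite{CPSC} and by Zhikov \cite{Zhi98}, in the saddle point geometry of \cite{Zhi86}. Balci, Diening and Surnachev \cite{BDS} replaced the saddle point by a Cantor set. Balci and Surnachev \cite{BS} formulated the method in terms of separating pairs of differential forms. In these constructions the integrand is small on some cones and large on the neighbouring ones, with an unbounded ratio near the vertices. A doubling weight cannot behave in this way. For the admissible weights $|x|^\gamma$ with large $\gamma$ the two spaces also differ, see \cite[p.~13]{HKM} and \cite{EM}. There the reason is that \eqref{standing} fails and $H$ is not contained in $W$.

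We answer the question in the negative. Let $V_0$ be the space of $v\in W^{1,1}_0(\Omega)$ with $\int_\Omega|\nabla v|^pw\,dx<\infty$. We say that there is a \emph{Lavrentiev gap} if
\begin{equation}\label{gap}
\min\mathcal F_f(V_0)<\inf\mathcal F_f\big(C_0^\infty(\Omega)\big)\qquad\text{for some } f\in C_0^\infty(\Omega).
\end{equation}
The first result uses $1$-admissible weights, which are $s$-admissible for every $s\ge1$. It also shows that the class $\mathcal A_p$ in the density theorem cannot be enlarged to any $\mathcal A_q$.

\begin{mainthm}\label{A}
For every $q>p$ there is a $1$-admissible weight $w\in\mathcal A_q$ satisfying \eqref{standing} such that $H^{1,p}(\Omega,w)\ne W^{1,p}(\Omega,w)$ and \eqref{gap} holds.
\end{mainthm}

The second result determines when admissibility does give density.

\begin{mainthm}\label{B}
Let $1\le s\le p$, $1\le a\le\infty$ and $\frac1{p-1}\le b\le\infty$. The equality $H^{1,p}(\Omega,w)=W^{1,p}(\Omega,w)$ holds for all $s$-admissible weights with $w\in L^a_\loc$ and $w^{-1}\in L^b_\loc$ if and only if
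\begin{equation}\label{sharp}
\frac sp\Big(1+\frac1b\Big)+\frac1a\le1 .
\end{equation}
If \eqref{sharp} fails, then \eqref{gap} holds for one of these weights.
\end{mainthm}

For instance, density can fail for a $1$-admissible weight that is bounded away from zero. It can also fail for a locally bounded $p$-admissible weight with $w^{-1}\in L^b_\loc$, for any given $b<\infty$. The next result treats the second classical family in the plane. We do not decide this case for $N\ge3$.

\begin{mainthm}\label{C}
Let $N=2$ and $1<p<2$. There is a quasiconformal map $g$ of $\R^2$ such that $w=J_g^{1-p/2}$ satisfies \eqref{standing}, $H^{1,p}(\Omega,w)\ne W^{1,p}(\Omega,w)$, and \eqref{gap} holds.
\end{mainthm}

Finally, the regularity theory of \cite{FKS,HKM} does not extend to all finite energy solutions.

\begin{mainthm}\label{D}
The weights in Theorems~\ref{A} and~\ref{C} can be chosen so that the following holds. For some $f\in C_0^\infty(\Omega)$ the minimizer of $\mathcal F_f$ in $V_0$ is discontinuous. Moreover, \eqref{eq} has a discontinuous distributional solution in $V_0$, that is, with zero boundary values.
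\end{mainthm}

We take from \cite{BDS,BS} the separating pair $(u,A)$, its construction by averaging against a measure on a fractal barrier, and the tuning of the barrier to a threshold exponent. The new ingredient is the barrier $E\times\frC$. Here $\frC$ is an ordinary Cantor set or a point, while $E$ is defined by a bound on the frequency of certain digits. The set $E$ is Lebesgue null, which makes $u$ a Sobolev function. For a suitable singular doubling measure $\nu$, however, $E$ has positive mass and its small gaps have very little mass. The weight is a smoothed density of $\nu$. Singular doubling measures and this way of smoothing them go back to Beurling and Ahlfors \cite{BA}; see also Kahane \cite{Kah}. Freezing a weight on Whitney cubes, and proving a Poincar\'e inequality by a family of curves, are devices familiar from the work of Semmes \cite{Sem1,Sem2}.

\medskip
\textbf{Structure of the paper.} Section~\ref{sec:def} fixes the definitions. Section~\ref{sec:pos} proves density under \eqref{sharp}. Section~\ref{sec:frame} constructs the barriers, the separating pairs and the weights. In Section~\ref{sec:app} we choose the parameters and prove Theorems~\ref{A}--\ref{D}.

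\section{Weights and weighted Sobolev spaces}\label{sec:def}

\subsection{Admissible weights}
Cubes have sides parallel to the axes, and $\lambda Q$ is the concentric dilate of $Q$. We write $w(Q)=\int_Qw\,dx$ and $v_Q=w(Q)^{-1}\int_Qvw\,dx$. The symbols $\lesssim$ and $\simeq$ hide constants that depend only on the fixed parameters, and $p'=p/(p-1)$.

\begin{definition}
Let $s\ge1$. A locally integrable function $w$, positive a.e., is an \emph{$s$-admissible weight} if there are $C,\lambda\ge1$ such that $w(2Q)\le Cw(Q)$ and
\begin{equation}\label{PI}
\frac1{w(Q)}\int_Q|v-v_Q|\,w\,dx\le CR\Big(\frac1{w(Q)}\int_{\lambda Q}|\nabla v|^s\,w\,dx\Big)^{1/s}
\end{equation}
for all cubes $Q$, of side $R$, and all $v\in C^\infty(\R^N)$.
\end{definition}

For $s>1$ this is equivalent to the original definition, see \cite[Chapter~20]{HKM}. It is enough to prove \eqref{PI} with some constant in place of $v_Q$. By H\"older's inequality, an $s$-admissible weight is $p$-admissible for $p\ge s$. A weight belongs to $\mathcal A_q$, $q>1$, if
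\[
\sup_Q\ \frac{w(Q)}{|Q|}\Big(\frac1{|Q|}\int_Qw^{-1/(q-1)}dx\Big)^{q-1}<\infty .
\]

\subsection{Sobolev spaces}
Assume \eqref{standing}, and let $\|\cdot\|_{p,w}$ be the norm of $L^p(\Omega,w\,dx)$. This space embeds continuously into $L^1(\Omega)$. We set
\[
W^{1,p}(\Omega,w)=\{v\in W^{1,1}(\Omega):\ \|v\|_{p,w}+\|\nabla v\|_{p,w}<\infty\},
\]
and $H^{1,p}(\Omega,w)$ is the closure of $C^\infty(\Omega)\cap W^{1,p}(\Omega,w)$. The space $V_0$ carries the norm $\|\nabla v\|_{p,w}$. It is a reflexive Banach space that embeds into $W^{1,1}_0(\Omega)$. Hence $\mathcal F_f$ has a unique minimizer in $V_0$.

\section{A sufficient condition for density}\label{sec:pos}

\begin{theorem}\label{th:pos}
Let $s,a,b$ be as in Theorem~\ref{B} and satisfy \eqref{sharp}. If $w$ is $s$-admissible, $w\in L^a_\loc$ and $w^{-1}\in L^b_\loc$, then $H^{1,p}(\Omega,w)=W^{1,p}(\Omega,w)$.
\end{theorem}

\begin{proof}
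By the partition of unity argument of \cite{MS}, it suffices to approximate a function $v\in W$ with compact support by functions in $C_0^\infty(\Omega)$ supported close to $\operatorname{supp}v$. Extend $v$ by zero and put $p_*=p/(1+1/b)\ge1$. H\"older's inequality gives $v\in W^{1,p_*}(\R^N)$. By \eqref{sharp} we have $s/p_*+1/a\le1$, so on bounded sets $L^{p_*}(dx)$ embeds into $L^s(w\,dx)$. Thus the mollifications of $v$ and their gradients converge in $L^s(w\,dx)$. Consequently $v$ satisfies \eqref{PI}, and so it also satisfies \eqref{PI} with $p$ in place of $s$.

The rest is the known argument behind the criterion of \cite{Kil97,FHK}. Let $Q_i$ be the cubes of a grid of side $h$. Let $\varphi_i\in C_0^\infty(2Q_i)$ be a partition of unity with $|\nabla\varphi_i|\lesssim h^{-1}$, and put $v_h=\sum_iv_{Q_i}\varphi_i$. By doubling, the operators $v\mapsto v_h$ are uniformly bounded on $L^p(w\,dx)$. They converge to the identity on continuous functions with compact support. Hence $v_h\to v$ in $L^p(w\,dx)$. On $Q_j$, doubling and \eqref{PI} for $3Q_j$ give
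\[
|\nabla v_h|\lesssim h^{-1}\max_{Q_i\subset 3Q_j}|v_{Q_i}-v_{Q_j}|
\lesssim\Big(\frac1{w(Q_j)}\int_{3\lambda Q_j}|\nabla v|^pw\,dx\Big)^{1/p}.
\]
So $\nabla v_h$ is bounded in $L^p(w\,dx)$. By \eqref{standing}, its only possible weak limit is $\nabla v$. Mazur's lemma finishes the proof.
\end{proof}

Keith and Zhong \cite{KZ} proved that a $p$-admissible weight with $p>1$ is $s$-admissible for some $s<p$. This gives the following consequence.

\begin{corollary}
If $w$ is $p$-admissible and $w,w^{-1}\in L^t_\loc$ for all $t<\infty$, then $H^{1,p}(\Omega,w)=W^{1,p}(\Omega,w)$.
\end{corollary}

\section{Lavrentiev gap and non-density}\label{sec:frame}

All classes of weights in Theorems~\ref{A}--\ref{C} are invariant under translations and dilations. We may therefore assume that $[-3,4]^N\subset\Omega$. We write $x=(x_1,x_2,x'')$, where $x''$ is absent if $N=2$. The weights and the functions $u,A$ below depend only on $(x_1,x_2)$.

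\subsection{Separating pairs and separating functionals}
This subsection adapts the scheme of \cite{BS} to the weighted energy. Let $w$ satisfy \eqref{standing}, and let $\mathcal R=[-2,3]^2$.

\begin{definition}\label{def:sep}
A pair of bounded functions $u,A\in W^{1,1}_\loc(\R^2)$ is \emph{$(p,w)$-separating} if
\begin{enumerate}
\item[(i)] $u$ and $A$ are locally Lipschitz outside a compact set $\frS\subset[0,1]^2$;
\item[(ii)] $|\nabla u|\,|\nabla A|=0$ a.e.;
\item[(iii)] $\int_{\partial\mathcal R}A\,du>0$;
\item[(iv)] $|\nabla u|^pw$ and $|\nabla A|^{p'}w^{1-p'}$ are locally integrable.
\end{enumerate}
\end{definition}

Fix $\eta_0\in C_0^\infty(-3,4)$ with $0\le\eta_0\le1$ and $\eta_0=1$ near $[-2,3]$. Put $\eta=\eta_0(x_1)\eta_0(x_2)$ and $\zeta=\prod_{i\ge3}\eta_0(x_i)$, and define
\begin{equation}\label{defS}
B=\zeta\,\big(-\partial_2(\eta A),\ \partial_1(\eta A),\ 0,\dots,0\big),\qquad
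\mathcal S(v)=\int_\Omega B\cdot\nabla v\,dx .
\end{equation}
Let $u^\circ=\psi u$, where $\psi\in C_0^\infty(\Omega)$ equals $1$ near $[-3,4]^N$.

\begin{proposition}[Separating functional]\label{prop:S}
For a $(p,w)$-separating pair, $\mathcal S$ is a bounded linear functional on $W$ and on $V_0$. It vanishes on smooth functions, while $u^\circ\in W\cap V_0$ and $\mathcal S(u^\circ)<0$.
\end{proposition}

\begin{proof}
By (iv) and \eqref{standing}, $u^\circ\in W\cap V_0$ and $B\in L^{p'}(w^{1-p'}dx)$. So $\mathcal S$ is bounded. The field $B$ has compact support in $\Omega$ and is divergence free, so $\mathcal S$ vanishes on smooth functions. By (ii), $d(\eta A)\wedge du=0$ a.e.\ in $\mathcal R$. By (i) we can apply the Stokes theorem outside $\mathcal R$, and
\[
\mathcal S(u^\circ)=\int\zeta\,dx''\int_{\R^2\setminus\mathcal R}d(\eta A)\wedge du=-\int\zeta\,dx''\int_{\partial\mathcal R}A\,du<0 .\qedhere
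\]
\end{proof}

\begin{theorem}[Lavrentiev gap]\label{th:gap}
Suppose that a $(p,w)$-separating pair exists. Then $H\ne W$, and for some $f\in C_0^\infty(\Omega)$
\begin{equation}\label{gapS}
\min\mathcal F_f(V_0)<\inf\{\mathcal F_f(v):\ v\in V_0,\ \mathcal S(v)=0\}.
\end{equation}
In particular \eqref{gap} holds. Moreover, \eqref{eq} has a distributional solution $z\in V_0$ with $\mathcal S(z)\ne0$.
\end{theorem}

\begin{proof}
The functional $\mathcal S$ vanishes on $H$ but not at $u^\circ$, so $H\ne W$.

Fix $t>0$ so small that $v_0=tu^\circ$ satisfies $\frac1p\|\nabla v_0\|_{p,w}^p+\mathcal S(v_0)=-c<0$. Given $\delta>0$, choose $\tilde B\in C_0^\infty(\Omega,\R^N)$ within distance $\delta$ of $B$ in $L^{p'}(w^{1-p'}dx)$, and put $f=\dv\tilde B$. Then
\[
\Big|\mathcal F_f(v)-\tfrac1p\|\nabla v\|^p_{p,w}-\mathcal S(v)\Big|\le\delta\|\nabla v\|_{p,w}\qquad\text{for } v\in V_0 .
\]
By Young's inequality, $\mathcal F_f\ge-\delta^{p'}/p'$ on the kernel of $\mathcal S$. On the other hand, $\mathcal F_f(v_0)\le-c+\delta\|\nabla v_0\|_{p,w}$. For small $\delta$ this gives \eqref{gapS}.

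Finally, let $z$ minimize $\|\nabla v\|_{p,w}$ over the closure of $u^\circ+C_0^\infty(\Omega)$ in $V_0$. Then $z$ solves \eqref{eq} and $\mathcal S(z)=\mathcal S(u^\circ)\ne0$.
\end{proof}

\subsection{Basic functions}
Write $\Delta(t,r)=(t-r,t+r)$. Fix $\chi\in C_0^\infty(-1,1)$ with $\chi\ge0$, $\chi(0)>0$ and $\int\chi=1$, and let $\chi_r=r^{-1}\chi(\cdot/r)$. For a locally finite measure $\sigma$ on $\R$, let $F_\sigma$ be its distribution function. If $\sigma$ is finite, we normalize it by $F_\sigma(-\infty)=0$. Put
\[
M_\sigma(t,r)=(F_\sigma*\chi_r)(t),\qquad D_\sigma(t,r)=(\sigma*\chi_r)(t)\quad(r>0),\qquad M_\sigma(t,0)=F_\sigma(t).
\]
These functions are smooth for $r>0$, and $\partial_rM_\sigma=-\int\frac{t-y}{r}\chi_r(t-y)\,d\sigma(y)$. Therefore
\begin{equation}\label{M}
\partial_tM_\sigma=D_\sigma,\qquad|\partial_rM_\sigma|\le D_\sigma,\qquad F_\sigma(t-r)\le M_\sigma(t,r)\le F_\sigma(t+r).
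\end{equation}

Let $E,\frC\subset[0,1]$ be compact sets of Lebesgue measure zero. Let $\sigma$ and $\mu$ be nonzero finite measures supported in $E$ and $\frC$, respectively. Set
\[
\frS=E\times\frC,\qquad d_1=\dist(x_1,E),\qquad d_2=\dist(x_2,\frC),
\]
\begin{equation}\label{pair}
u=M_\mu(x_2,d_1/2),\qquad A=M_\sigma(x_1,d_2/2).
\end{equation}

\begin{lemma}\label{L:pair}
The functions \eqref{pair} are bounded, belong to $W^{1,1}_\loc(\R^2)$, and satisfy {\rm(i)--(iii)} of Definition~\ref{def:sep}. Moreover, a.e.,
\begin{equation}\label{grad}
|\nabla u|\le2D_\mu(x_2,d_1/2)\,\mathbf 1_{\{d_1\ge2d_2\}},\qquad
|\nabla A|\le2D_\sigma(x_1,d_2/2)\,\mathbf 1_{\{d_2\ge2d_1\}}.
\end{equation}
\end{lemma}

\begin{proof}
On the open set $\{d_1<2d_2\}$, the average defining $u$ is taken inside one component of $\R\setminus\frC$. So $u=F_\mu(x_2)$ is locally constant there. On $\{d_1>0\}$ the function $u$ is locally Lipschitz, and \eqref{M} bounds its gradient. The same reasoning applies to $A$. This proves (i) and \eqref{grad}. The two sets in \eqref{grad} meet only in $\frS$, which gives (ii).

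We have $\int D_\mu(x_2,r)\,dx_2=\mu(\frC)$ for all $r>0$, so $\nabla u$ is locally integrable. Almost every horizontal or vertical line misses $\frS$, and $u$ is locally absolutely continuous on such lines. Hence $u\in W^{1,1}_\loc$. In the same way $A\in W^{1,1}_\loc$.

On the horizontal sides of $\mathcal R$ we have $d_1\le3$ and $d_2\ge2$. Thus $u=0$ on the bottom side and $u=\mu(\frC)$ on the top side. Likewise $A=0$ on the left side and $A=\sigma(E)$ on the right side. So $\int_{\partial\mathcal R}A\,du=\sigma(E)\mu(\frC)>0$.
\end{proof}

\subsection{Cantor sets and their properties}
The set $\frC$ depends on a parameter $\beta\in(0,1]$. For $\beta<1$ it is the self-similar symmetric Cantor set in $[0,1]$ of dimension $1-\beta$, and $\mu$ is its natural probability measure. For $\beta=1$ we take $\frC=\{0\}$ and let $\mu$ be the Dirac mass. We use the standard estimates
\begin{equation}\label{cantor}
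D_\mu(t,r)\lesssim r^{-\beta},\qquad
\big|\{x_2\in J:\ d_2\le\delta|J|\}\big|\lesssim\delta^\beta|J| .
\end{equation}
They hold for all $t\in\R$, $r>0$, all bounded intervals $J$, and $0<\delta\le1$. The second one has two consequences. First,
\begin{equation}\label{cantor2}
\int_Jd_2^{-\tau}\,dx_2\lesssim|J|^{1-\tau}\qquad(0\le\tau<\beta).
\end{equation}
Second, every $J$ contains an interval $J'$ with $|J'|\gtrsim|J|$ on which $d_2\gtrsim|J|$.

We turn to the set $E$. Recall that a nonzero locally finite measure $\nu$ on $\R$ is doubling if $\nu(\Delta(t,2r))\lesssim\nu(\Delta(t,r))$. In that case $F_\nu$ is a homeomorphism of $\R$, and
\begin{equation}\label{dbl}
D_\nu(t,r)\simeq\frac{\nu(\Delta(t,r))}r,\qquad
D_\nu(t',r')\simeq D_\nu(t,r)\quad\text{if } r'\simeq r\text{ and }|t-t'|\lesssim r .
\end{equation}
We denote by $E_t$ the open $t$-neighbourhood of $E$.

\begin{lemma}\label{L:E}
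Let $\alpha,\epsilon\in(0,1)$, $\gamma>0$, $\bar\alpha=(1-\epsilon)\alpha$ and $0<\theta<\bar\alpha$. There are a doubling measure $\nu$ on $\R$ and a compact set $E\subset[0,1]$ with $\nu(E)>0$ such that, for $0<t\le1$ and $\xi\in E$,
\begin{gather}
|E_t|\lesssim t^{\bar\alpha-\theta},\label{E1}\\
\nu(E_t\setminus E)\lesssim t^{\gamma-\theta},\label{E2}\\
t^{\gamma-\bar\alpha+\theta}\lesssim D_\nu(\xi,t)\lesssim t^{-\alpha-\theta}.\label{E3}
\end{gather}
In particular $|E|=0$. Moreover,
\begin{equation}\label{E4}
D_\nu(y,r)\gtrsim(r/R)^{\gamma/\epsilon}D_\nu(y,R)\qquad(y\in\R,\ 0<r\le R).
\end{equation}
\end{lemma}

\begin{proof}
We use expansions in a large base $m$. Choose $n=\lfloor m^{1-\alpha}\rfloor$ of the digits $1,\dots,m-2$ and call them good. All other digits are bad, including $0$ and $m-1$. Give each bad digit the probability $\pi_0=m^{-1-\gamma/\epsilon}$, and each good digit the probability $\pi_1=(1-(m-n)\pi_0)/n$. We fix $m$ so large that this choice is possible and
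\[
2\le m^\theta,\qquad 2m^{-\gamma}\le\tfrac13,\qquad\pi_0\le\tfrac12m^{\alpha-1}\le\pi_1\le2m^{\alpha-1}.
\]
Let $\nu$ be the law on $[0,1]$ of a number with independent digits so distributed, extended to $\R$ with period one.

An $m$-adic interval of length $m^{-j}$ whose address has $k$ bad digits has measure $\pi_1^{j-k}\pi_0^k$. The addresses of two adjacent such intervals have a common initial part and then differ in one digit. After that digit, one address continues with $0$'s and the other with $(m-1)$'s. So their numbers of bad digits differ by at most one. If the intervals meet at an integer, all digits of both are bad. Thus adjacent intervals have comparable measures. Also, each $m$-adic interval has at least $\pi_0$ times the measure of its parent. It follows that $\nu$ is doubling. Since $m\pi_0=m^{-\gamma/\epsilon}$, and $D_\nu(y,r)\simeq1$ for $r\ge1$, we also obtain \eqref{E4}.

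Let $k_j(y)$ be the number of bad digits among the first $j$ digits of $y\in[0,1]$. Define
\[
E=\{y\in[0,1]:\ k_j(y)\le\epsilon j\ \text{ for all } j\ge1\}.
\]
The condition is closed in the space of digit sequences, so $E$ is compact. It excludes both expansions of an $m$-adic rational, because these end in bad digits. It also forces the first digit to be good, so $E\subset[\frac1m,1-\frac1m]$. It suffices to prove \eqref{E1}--\eqref{E3} for $t=m^{-j}$, $j\ge1$.

There are at most $2^j$ choices for the positions of the bad digits among the first $j$. Hence $E$ is covered by at most $2^jn^{(1-\epsilon)j}m^{\epsilon j}\le m^{j(1-\bar\alpha+\theta)}$ intervals of length $m^{-j}$. This gives \eqref{E1}. The measure of the $m$-adic interval of length $m^{-j}$ containing $\xi\in E$ lies between
\[
\pi_1^{(1-\epsilon)j}\pi_0^{\epsilon j}\ge m^{j(\bar\alpha-1-\gamma-\theta)}\qquad\text{and}\qquad\pi_1^j\le m^{j(\alpha-1+\theta)} .
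\]
Together with \eqref{dbl} this gives \eqref{E3}.

Let $Z_i=\{y\in[0,1]:k_i(y)>\epsilon i\}$. A digit is bad with probability at most $m\pi_0$, so
\[
\nu(Z_i)\le2^i(m\pi_0)^{\epsilon i}=(2m^{-\gamma})^i .
\]
Summing over $i$ gives $\nu(E)\ge\frac12$. For \eqref{E2} we show that, up to a countable set,
\begin{equation}\label{incl}
E_{m^{-j}}\setminus E\subset\bigcup_{i\ge j}Z_i .
\end{equation}
Let $y$ belong to the left side and not be an $m$-adic rational. Then $y\in Z_i$ for some $i$, and we may assume $i<j$. The $m$-adic interval of length $m^{-i}$ containing $y$ is disjoint from $E$. So $y$ is at distance less than $m^{-j}$ from one of its endpoints. The digits of $y$ in positions $i+1,\dots,j$ are then all $0$ or all $m-1$. Hence $k_j(y)=k_i(y)+j-i>\epsilon j$, that is, $y\in Z_j$. This proves \eqref{incl}. The right side of \eqref{incl} has measure at most $2(2m^{-\gamma})^j\le2m^{-j(\gamma-\theta)}$.
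\end{proof}

\subsection{From Cantor sets to admissible weights}
Let $E,\nu$ be given by Lemma~\ref{L:E}. For $\kappa\ge0$ define
\begin{equation}\label{weight}
r(x)=\tfrac12\max\{d_1,d_2\},\qquad\rho(x)=D_\nu(x_1,r(x)),\qquad w=r^\kappa\rho .
\end{equation}
The function $r$ is $\frac12$-Lipschitz for the maximum norm and vanishes exactly on $\frS$. Outside $\frS$ the weights $\rho$ and $w$ are positive and locally Lipschitz. The Poincar\'e inequality will come from the level curves of
\[
\Phi(x_1,x_2)=M_\nu(x_1,r(x)).
\]
By \eqref{M}, $\Phi$ is continuous on $\R^2$.

\begin{lemma}\label{L:curves}
\begin{enumerate}
\item[(a)] $\Phi$ is nondecreasing in every direction $(1,\tau)$ with $|\tau|\le1$.
\item[(b)] For $x_2\notin\frC$, the function $\Phi(\cdot,x_2)$ is a locally Lipschitz increasing bijection of $\R$, and $\frac12\rho\le\partial_1\Phi\le2\rho$ a.e.
\item[(c)] For $c\in\R$ and $x_2\notin\frC$, define $X(c,x_2)$ by $\Phi(X(c,x_2),x_2)=c$. Then $X(c,\cdot)$ extends to a $1$-Lipschitz function on $\R$.
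\end{enumerate}
\end{lemma}

\begin{proof}
Let $h>0$. Along a line $t\mapsto x+t(1,\tau)$ the function $r$ is $\frac12$-Lipschitz. By \eqref{M}, the derivative of $M_\nu(x_1,r+h)$ along this line lies between $\frac12D_\nu(x_1,r+h)$ and $\frac32D_\nu(x_1,r+h)$. Letting $h\to0$ proves (a).

For $x_2\notin\frC$ and $\tau=0$ the same computation works with $h=0$. Surjectivity follows from the last estimate in \eqref{M}, because $r\le\frac12|x_1|+C$ on the line. This proves (b).

Let $t,t'\notin\frC$. By (a), $\Phi(X(c,t)+|t-t'|,t')\ge c$. So $X(c,t')\le X(c,t)+|t-t'|$ by (b). Since $\R\setminus\frC$ is dense, (c) follows.
\end{proof}

We assume from now on that $s\ge1$ and
\begin{equation}\label{kappa}
\kappa=0\quad\text{if } s=1,\qquad0\le\kappa<\beta(s-1)\quad\text{if } s>1 .
\end{equation}

\begin{proposition}\label{prop:adm}
The weight \eqref{weight} is $s$-admissible on $\R^N$.
\end{proposition}

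\begin{proof}
Let $Q=I\times J\times Q''$ be a cube of side $R$. Call $Q$ \emph{far} if $\inf_Qr>4R$, and \emph{near} otherwise. If $Q$ is far, then by \eqref{dbl} $w$ is comparable to a constant on $3Q$. Doubling and \eqref{PI} then follow from the unweighted case. So let $Q$ be near. Then $r\le5R$ on $3Q$.

\emph{Step 1: doubling.} By Lemma~\ref{L:curves}(b) and \eqref{M},
\[
\int_{3I}\rho\,dx_1\le2\nu(13I)\lesssim\nu(I)\qquad\text{for } x_2\in3J\setminus\frC .
\]
Since $r\ge d_2/2$, \eqref{cantor2} gives
\begin{equation}\label{upper}
\int_{3Q}r^{-\tau}\rho\,dx\lesssim R^{N-1-\tau}\nu(I)\qquad(0\le\tau<\beta).
\end{equation}
Choose an interval $J'\subset J$ with $|J'|\gtrsim R$ on which $d_2\gtrsim R$. On the box $P=3I\times J'\times Q''$ we have $r\simeq R$ and $\rho\simeq\nu(I)/R$. The box $P\cap Q$ has volume comparable to $R^N$. Together with \eqref{upper} for $\tau=0$, this yields
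\begin{equation}\label{mass}
w(Q)\simeq w(3Q)\simeq R^{N-1+\kappa}\nu(I).
\end{equation}
In particular $w$ is locally integrable and doubling.

\emph{Step 2: the $1$-Poincar\'e inequality for $\rho$.} Let $v$ be smooth, and let $\bar v$ be its Lebesgue mean over $P$. Put $\tilde v(c,t,x'')=v(X(c,t),t,x'')$. Let $\Lambda$ be the set of $c$ for which the graph of $X(c,\cdot)$ meets $\overline{I\times J}$. For $c\in\Lambda$ and $t\in J$ we have $X(c,t)\in\overline{3I}$. By Lemma~\ref{L:curves}(c), for $x_2\in J$ and $t\in J'$,
\[
|\tilde v(c,x_2,x'')-\bar v|\le|\tilde v(c,t,x'')-\bar v|+2\int_J|\nabla v|(X(c,\tau),\tau,x'')\,d\tau .
\]
Average over $t\in J'$, and integrate over $c\in\Lambda$, $x_2\in J$ and $x''\in Q''$. On every horizontal line outside the null set $\frC$ we have $dc\simeq\rho\,dx_1$, by Lemma~\ref{L:curves}(b). Therefore
\[
\int_Q|v-\bar v|\rho\,dx\lesssim\int_P|v-\bar v|\rho\,dx+R\int_{3Q}|\nabla v|\rho\,dx .
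\]
On $P$ the weight $\rho$ is comparable to a constant, and all sides of $P$ are comparable to $R$. The usual Poincar\'e inequality on $P$ now gives
\begin{equation}\label{PI1}
\int_Q|v-\bar v|\rho\,dx\lesssim R\int_{3Q}|\nabla v|\rho\,dx .
\end{equation}
For $s=1$ this completes the proof.

\emph{Step 3: the case $s>1$.} We use $w\lesssim R^\kappa\rho$ on $Q$, then \eqref{PI1}, and then H\"older's inequality:
\[
\int_Q|v-\bar v|\,w\,dx\lesssim R^{1+\kappa}\Big(\int_{3Q}|\nabla v|^sw\,dx\Big)^{1/s}\Big(\int_{3Q}r^{-\frac\kappa{s-1}}\rho\,dx\Big)^{1/s'} .
\]
By \eqref{kappa}, \eqref{upper} and \eqref{mass}, the last factor is at most $CR^{-\kappa}w(Q)^{1/s'}$. This is \eqref{PI}.
\end{proof}

\subsection{Work-tool}
From now on $(u,A)$ is the pair \eqref{pair} with $\sigma=\nu|_E$. We have $r=d_1/2$ on $\{d_1\ge2d_2\}$ and $r=d_2/2$ on $\{d_2\ge2d_1\}$. Hence \eqref{grad} and $\sigma\le\nu$ give
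\begin{equation}\label{flux}
|\nabla A|\le2\rho .
\end{equation}
By \eqref{grad} and \eqref{cantor}, $|\nabla u|\lesssim d_1^{-\beta}$ and $\int|\nabla u|\,dx_2\le2$. So for every $\lambda\ge0$ and a.e.\ $x_1$,
\begin{equation}\label{slice}
\int_\R|\nabla u|^p\,r^\kappa\rho^\lambda\,dx_2\lesssim d_1^{\,\kappa-\beta(p-1)}D_\nu(x_1,d_1/2)^\lambda .
\end{equation}
Let $G_t=\{x_1:\ t/2<d_1\le t\}$ for $t\le\frac12$. For $x_1\in G_t$, the interval $\Delta(x_1,d_1/2)$ lies in $E_{2t}\setminus E$ and has length at most $t$. Fubini's theorem and \eqref{E2} give
\begin{equation}\label{layer}
\int_{G_t}D_\nu(x_1,d_1/2)\,dx_1\lesssim\nu(E_{2t}\setminus E)\lesssim t^{\gamma-\theta}.
\end{equation}

\begin{lemma}\label{L:tool}
Let $1\le s\le p$ and $\frac1{p-1}\le b\le\infty$, and let $\kappa$ satisfy \eqref{kappa}. Assume
\begin{gather}
\gamma-\theta>\beta(p-1)-\kappa,\label{W1}\\
\kappa+\gamma-\bar\alpha+\theta<\frac{\bar\alpha+\beta-\theta}b .\label{W2}
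\end{gather}
Then the weight \eqref{weight} is $s$-admissible, $w^{-1}\in L^b_\loc$, and $(u,A)$ is $(p,w)$-separating. If in addition $1\le a\le\infty$ and
\begin{equation}\label{W3}
\alpha-\kappa+\theta<\frac{\bar\alpha+\beta-\theta}a,
\end{equation}
then $w\in L^a_\loc$.
\end{lemma}

\begin{proof}
Admissibility is Proposition~\ref{prop:adm}. The point $x_1$ is within distance $2r(x)$ of $E$. So \eqref{dbl} and \eqref{E3} give
\begin{equation}\label{size}
r^{\kappa+\gamma-\bar\alpha+\theta}\lesssim w\lesssim r^{\kappa-\alpha-\theta}\qquad\text{where } 0<r\le1 .
\end{equation}
By \eqref{E1} and \eqref{cantor}, the planar measure of $\{r<t\}$ is at most $Ct^{\bar\alpha+\beta-\theta}$ for small $t$. Thus $r^{-\tau}$ is locally integrable for $\tau<\bar\alpha+\beta-\theta$. Hence \eqref{W2} gives $w^{-1}\in L^b_\loc$, and \eqref{W3} gives $w\in L^a_\loc$. If $b$ or $a$ is infinite, the corresponding bound follows directly from \eqref{size}. In particular \eqref{standing} holds.

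By Lemma~\ref{L:pair}, it remains to check (iv) of Definition~\ref{def:sep}. From \eqref{flux},
\[
|\nabla A|^{p'}w^{1-p'}\lesssim r^{-\kappa/(p-1)}\rho .
\]
This is locally integrable by \eqref{upper}, since $\kappa/(p-1)<\beta$. From \eqref{slice} with $\lambda=1$ and \eqref{layer},
\[
\int_{G_t\times\R}|\nabla u|^pw\,dx_1dx_2\lesssim t^{\kappa-\beta(p-1)+\gamma-\theta}.
\]
By \eqref{W1} this is summable over $t=2^{-j}$, $j\ge1$. On $\{d_1>\frac12\}$ both $\nabla u$ and $w$ are locally bounded, and $|E|=0$. This proves (iv).
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Muckenhoupt weights}

\begin{proof}[Proof of Theorem~\ref{A}]
Take $s=1$, $\kappa=0$, $\beta=1$, $\alpha=\frac12$ and $b=\frac1{p-1}$. Fix $\epsilon$ with $\frac{p-1}{q-1}<\epsilon<1$. Then choose $\gamma$ with
\[
p-1<\gamma<\min\{\epsilon(q-1),\ p-1+\bar\alpha\}.
\]
For small $\theta$, conditions \eqref{W1} and \eqref{W2} hold. By Lemma~\ref{L:tool} and Theorem~\ref{th:gap}, $w=\rho$ is $1$-admissible, satisfies \eqref{standing}, and has $H\ne W$ and a Lavrentiev gap.

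It remains to check that $w\in\mathcal A_q$. We use the terminology from the proof of Proposition~\ref{prop:adm}. On far cubes $w$ is comparable to a constant. On a near cube $Q$ of side $R$, \eqref{E4} and \eqref{mass} give
\[
w(x)\gtrsim\Big(\frac{r(x)}R\Big)^{\gamma/\epsilon}D_\nu(x_1,5R)\gtrsim\Big(\frac{d_2}R\Big)^{\gamma/\epsilon}\frac{w(Q)}{|Q|}.
\]
Now apply \eqref{cantor2} with $\tau=\frac\gamma{\epsilon(q-1)}<1$.
\end{proof}

\subsection{Weights with prescribed integrability}

\begin{proof}[Proof of Theorem~\ref{B}]
The sufficiency of \eqref{sharp} is Theorem~\ref{th:pos}. If \eqref{sharp} fails, there is a threshold exponent $p_0<\infty$ with
\begin{equation}\label{p0}
p_0\Big(1+\frac1b\Big)>p,\qquad p_0\Big(1-\frac1a\Big)<s .
\end{equation}
Since $b\ge\frac1{p-1}$, we have $p_0>1$. Choose $\beta\in(0,1)$ so small that $\alpha:=\beta(p_0-1)<1$. Then $\alpha+\beta=\beta p_0$. At the limiting values
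\[
\epsilon=\theta=0,\qquad\kappa=\beta(s-1),\qquad\gamma=\beta(p-1)-\kappa,
\]
conditions \eqref{W2} and \eqref{W3} read
\[
\beta(p-p_0)<\frac{\beta p_0}b,\qquad\beta(p_0-s)<\frac{\beta p_0}a .
\]
These are the strict inequalities \eqref{p0}, so they persist for nearby parameters. Take $\kappa$ satisfying \eqref{kappa} and close to $\beta(s-1)$. Take $\gamma$ slightly larger than $\beta(p-1)-\kappa$, and $\epsilon>0$ small. Finally take $\theta>0$ so small that \eqref{W1} also holds. Lemma~\ref{L:tool} and Theorem~\ref{th:gap} give the required weight.
\end{proof}

\subsection{Quasiconformal weights}
We use the theorem of Beurling and Ahlfors \cite{BA} in the following form. If $\nu'$ is a doubling measure on $\R$, then $F_{\nu'}$ extends to a quasiconformal map $g$ of the plane with
\begin{equation}\label{BAeq}
J_g(x)^{1/2}\simeq\frac{\nu'(\Delta(x_1,|x_2|))}{|x_2|}\qquad(x_2\ne0).
\end{equation}
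The estimate \eqref{BAeq} follows from quasiconformality and the explicit formulas for the derivatives of their extension.

\begin{proof}[Proof of Theorem~\ref{C}]
Take $\beta=1$, $\kappa=0$ and $\gamma=\frac12$. Choose $\alpha$ close to $1$, and $\epsilon,\theta$ small, so that
\begin{equation}\label{qcpar}
\gamma-\bar\alpha+\theta<0,\qquad\tau:=(2-p)(\gamma-\theta)-(p-1)(1-\bar\alpha+\theta)>0 .
\end{equation}
Let $\nu'$ be the measure with distribution function $\Phi(\cdot,0)$. By Lemma~\ref{L:curves}(a), for $t>0$,
\[
\Phi\big(x_1+\tfrac t2,\tfrac t2\big)-\Phi\big(x_1-\tfrac t2,\tfrac t2\big)\le\nu'(\Delta(x_1,t))\le\Phi\big(x_1+\tfrac{3t}2,\tfrac t2\big)-\Phi\big(x_1-\tfrac{3t}2,\tfrac t2\big).
\]
On these horizontal segments $r\simeq r(x_1,t)\gtrsim t$. Lemma~\ref{L:curves}(b) and \eqref{dbl} therefore give $\nu'(\Delta(x_1,t))\simeq t\rho(x_1,t)$. In particular $\nu'$ is doubling. The map $g$ in \eqref{BAeq} has $J_g\simeq\rho^2$, so
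\[
w:=J_g^{1-p/2}\simeq\rho^{2-p}.
\]
The Jacobian of a quasiconformal map is locally integrable, so $w\in L^1_\loc$. By \eqref{E3}, \eqref{dbl} and \eqref{qcpar}, $\rho$ is locally bounded away from zero. Hence \eqref{standing} holds.

By \eqref{flux},
\[
|\nabla A|^{p'}w^{1-p'}\lesssim\rho^{p'+(2-p)(1-p')}=\rho^2\in L^1_\loc .
\]
Next apply \eqref{slice} with $\lambda=2-p$, followed by H\"older's inequality, \eqref{layer} and \eqref{E1}. This gives
\[
\int_{G_t\times\R}|\nabla u|^pw\,dx\lesssim t^{1-p}\,|G_t|^{p-1}\,t^{(\gamma-\theta)(2-p)}\lesssim t^\tau,
\]
which is summable over $t=2^{-j}$. Thus $(u,A)$ is $(p,w)$-separating, and Theorem~\ref{th:gap} applies.
\end{proof}

\subsection{Discontinuous solutions}

\begin{proof}[Proof of Theorem~\ref{D}]
The weights constructed for Theorems~\ref{A} and~\ref{C} have $\beta=1$, that is, $\frC=\{0\}$. By Theorem~\ref{th:gap}, it is enough to show that $\mathcal S(v)=0$ for every $v\in V_0$ that is continuous in $\Omega$.

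Let $\omega_h(x_2)=\min\{1,(|x_2|/h-1)_+\}$ for $0<h<\frac12$. The field $B$ is divergence free and is bounded on $\{|x_2|\ge h/2\}$. Mollifying $\omega_hv$, we obtain $\int B\cdot\nabla(\omega_hv)\,dx=0$. Since $B\cdot\nabla v\in L^1(\Omega)$,
\[
\mathcal S(v)=-\lim_{h\to0}\int_\Omega v\,B_2\,\omega_h'(x_2)\,dx .
\]
For $0<|x_2|<1$ the component $B_2=\zeta\,\partial_1(\eta_0(x_1)A)$ is even in $x_2$. Also $\int|\partial_1A|\,dx_1=\nu(E)$, so $\int|B_2|\,dx_1dx''\le C$ uniformly in $x_2$. The function $\omega_h'$ is odd, and $\int|\omega_h'|=2$. Hence the last integral is at most
\[
C\sup\big\{|v(x_1,x_2,x'')-v(x_1,-x_2,x'')|:\ x\in[-3,4]^N,\ |x_2|\le2h\big\}
\]
in absolute value. This tends to zero with $h$, because $v$ is uniformly continuous on $[-3,4]^N$.
\end{proof}

\end{document}
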